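# Sweeping out along real powers and algebraic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mondal proved that $(n^\alpha)$ is strong sweeping out for flows when $\alpha$ is a non-integer rational. We extend this theorem in three ways.

1. For every real $\alpha$, the pointwise ergodic theorem fails along $(n^{\alpha+r})$ for all but at most one $r\in\mathbb Q\cap[0,1)$. The sweeping-out constants of these sequences satisfy a sharp inequality.
2. A sum of real powers is strong sweeping out as soon as one exponent is a non-integer rational, whatever the other exponents are.
3. Every non-polynomial algebraic function is strong sweeping out along every increasing integer sequence of subquadratic growth.

## 1. Introduction

Let $(T^t)_{t\in\mathbb R}$ be a measure-preserving flow on a Lebesgue probability space $(\Omega,\mu)$. It is *aperiodic* if $t\mapsto T^tx$ is injective for almost every $x$. For a real sequence $a=(a_n)$, put
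$$A_N\varphi(x)=\frac1N\sum_{n\le N}\varphi(T^{a_n}x).$$

The sequence is *$\delta$-sweeping out* if, in every aperiodic flow, there are sets $E$ of arbitrarily small measure with $\limsup_N A_N1_E\ge\delta$ almost everywhere. Let $\delta(a)\in[0,1]$ be the largest such $\delta$. A largest value exists, as one sees by taking countable unions of sets. For $a_n=n^\alpha$ we write $\delta(\alpha)$.

If $\delta(a)=1$, the sequence is *strong sweeping out*. One can then also arrange that $\liminf_N A_N1_E=0$ almost everywhere [dJR, Theorem 1.3].

If $\delta(a)>0$, the sequence is *pointwise bad*: every aperiodic flow has a bounded function whose averages diverge almost everywhere. To see this, take sets $E_j$ as above with $\mu(E_j)\to0$. By Fatou's lemma, for almost every $x$ some sequence $A_N1_{E_j}(x)$ diverges. If the $c_j$ are independent and uniform in $[0,2^{-j}]$, Fubini's theorem shows that $\sum c_j1_{E_j}$ almost surely has the required property.

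### Previous results

Polynomial sequences are good, meaning that the averages of bounded functions converge almost everywhere. This is due to Bourgain; see [BW].

For a non-integer rational $\alpha$ with denominator $b$, Bergelson, Boshernitzan and Bourgain [BBB] proved that $(n^\alpha)$ is bad. Jones and Wierdl [JW] obtained $\delta(\alpha)\ge1/\zeta(b)$, and Mondal [M] proved that $\delta(\alpha)=1$. Sequences tending to zero, and hence negative exponents, are covered by Karagulyan [Ka].

For positive irrational exponents, the results I know of are generic or concern specially constructed numbers.

- One has $\delta(\alpha)=1$ outside a countable set of $\alpha$ [BBB, JW].
- Computable exponents for which the $n^\alpha$ are linearly independent are provided by [BKW] and [JS]. See also Harrison [H].

These results place no restriction on the behaviour in a prescribed countable set such as $\sqrt2+\mathbb Q$ or $\pi+\mathbb Q$. Similarly, for a non-polynomial analytic function $f$, Boshernitzan and Wierdl [BW] show that $(f(un))$ fails to be good for some $u>0$, but $u$ cannot be prescribed.

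### New results

The following three theorems are unconditional, and each contains Mondal's theorem.

**Theorem 1 (pure powers).**

(a) If the real numbers $\alpha_1,\alpha_2,\dots$ have pairwise differences in $\mathbb Q\setminus\mathbb Z$, then $\sum_i(1-\delta(\alpha_i))\le1$. In particular, for **every** real $\alpha$,
$$\sum_{r\in\mathbb Q\cap[0,1)}\bigl(1-\delta(\alpha+r)\bigr)\le1. \tag{1}$$

(b) If some integer linear combination of $\alpha_1,\dots,\alpha_k$ lies in $\mathbb Q\setminus\mathbb Z$, then $\delta(\alpha_1)+\dots+\delta(\alpha_k)\ge1$.

Thus $\delta(\alpha+r)\ge\frac12$ for all but at most one $r$ in (1), and $\delta(\alpha+r)\ge1-\varepsilon$ for all but at most $1/\varepsilon$ of them. For example, at least one of $(n^{\sqrt2})$ and $(n^{\sqrt2+1/2})$ is pointwise bad. By (b), the group generated by all good exponents meets $\mathbb Q$ exactly in $\mathbb Z$.

Birkhoff's theorem gives $\delta(1)=0$. So Mondal's theorem is the case $\alpha_1=1$ of (a), and the constant in (1) is optimal.

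**Theorem 2 (sums of powers).** Let
$$f(t)=\sum_{i=1}^k t^{\alpha_i}P_i(\log t),$$
where the $\alpha_i$ are distinct real numbers and the $P_i$ are nonzero real polynomials. If at least one $\alpha_i$ is a non-integer rational, then $(f(n))$ is strong sweeping out.

Examples are $n^{\sqrt2}+\sqrt n$, $\;n^\pi+n^{-1/2}$, and $n^{3/2}\log n+n^e$.

**Theorem 3 (algebraic functions).** Let $f:[1,\infty)\to\mathbb R$ satisfy $\Phi(t,f(t))=0$ for all large $t$, where $\Phi\in\mathbb C[X,Y]$ is irreducible. Suppose that $f$ is not eventually equal to a polynomial. Then $(f(m_n))$ is strong sweeping out for every strictly increasing sequence of positive integers $(m_n)$ with $\liminf m_n/n^2=0$.

This covers, for example, $\sqrt{n^3+\pi}$ along the integers or the primes. Together with Bourgain's theorem, it gives a complete dichotomy: for algebraic $f$, the sequence $(f(n))$ is good if $f$ is eventually a polynomial, and is strong sweeping out otherwise. The growth condition is sharp, as $f(t)=\sqrt t$ and $m_n=n^2$ show.

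We do not settle whether $(n^\alpha)$ is bad for every irrational $\alpha$. Theorem 1 leaves at most one exceptional class modulo $\mathbb Z$ in each coset of $\mathbb Q$.

### Method

Mondal's criterion splits the sequence into linearly independent pieces. Ours allows arbitrary relations inside a piece. It asks only that the span of the piece avoid the span of the much earlier terms. Its proof combines Mondal's use of a product of finitely many systems with Gaussian randomisation in the spirit of Bourgain [Bo].

The main new step is Proposition 10. Roughly, if the numbers $p^\alpha$ and the numbers $p^{\alpha+1/2}$ both satisfied very many linear relations, their quotients $\sqrt p$ would depend on too few parameters. The count is modelled on the linear algebra proof of the zero-pattern bound of Rónyai, Babai and Ganapathy.

We write $[N]=\{1,\dots,N\}$. Spans and linear independence are over $\mathbb Q$ unless stated otherwise. We use Besicovitch's theorem [Be] in the following form.

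> **(B)** If $\beta\in\mathbb Q\setminus\mathbb Z$, the numbers $v^\beta$, with $v$ a squarefree positive integer, are linearly independent.

## 2. Criteria for sweeping out

Let $\Gamma$ be the additive group generated by the $a_n$. We begin with a standard transference argument.

**Lemma 4.** Suppose that for every $\varepsilon>0$ and $N_0$ there are an integer $N_*$ and a random set $\mathcal E\subset\Gamma$ with translation-invariant law such that $\Pr(0\in\mathcal E)\le\varepsilon$ and
$$\Pr\Bigl(\max_{N_0\le N\le N_*}\tfrac1N\#\{n\le N:a_n\in\mathcal E\}\ge\delta-\varepsilon\Bigr)\ge1-\varepsilon.$$
Then $\delta(a)\ge\delta$.

*Proof.* Fix an aperiodic flow. The group generated by $a_1,\dots,a_{N_*}$ is isomorphic to some $\mathbb Z^d$ and acts freely. Take a cube $R$ in this group so large that
$$R^\circ=\{g\in R:g+a_n\in R\text{ for all }n\le N_*\}$$
has at least $(1-\varepsilon)|R|$ elements. The Rokhlin lemma for $\mathbb Z^d$ [KW] gives a set $Y$ such that the sets $T^gY$, $g\in R$, are disjoint and have total measure at least $1-\varepsilon$.

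Put
$$E=\bigcup_{g\in R\cap\mathcal E}T^gY,\qquad D=\Bigl\{x:\max_{N_0\le N\le N_*}A_N1_E(x)<\delta-\varepsilon\Bigr\}.$$
Then $\mathbb E\mu(E)\le\varepsilon$. If $x\in T^gY$ with $g\in R^\circ$, and $n\le N_*$, then $T^{a_n}x\in E$ exactly when $a_n\in\mathcal E-g$. Hence $\Pr(x\in D)\le\varepsilon$ for such $x$, and $\mathbb E\mu(D)\le3\varepsilon$. Some realisation therefore has $\mu(E)+\mu(D)\le4\varepsilon$.

Apply this with $(2^{-j}\varepsilon,j)$ in place of $(\varepsilon,N_0)$, for each $j\ge1$. The union of the resulting sets $E$ has measure at most $4\varepsilon$. By the Borel–Cantelli lemma, its averages have upper limit at least $\delta$ almost everywhere. ∎

Let $\Lambda$ be a countable set, and let $d_H$ be the Hamming distance on $\Lambda^J$. The kernel
$$2^{-d_H(v,w)}=\prod_{j\le J}\tfrac12\bigl(1+1_{v_j=w_j}\bigr)$$
is positive semidefinite. Let $G^1,\dots,G^K$ be independent centred Gaussian fields on $\Lambda^J$ with this covariance. For a threshold $\ell>0$, put
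$$\mathcal H_k=\{v:G^k_v>\ell\}.$$
The *$j$-th axis through* $o\in\Lambda^J$ is the set of points that differ from $o$ in coordinate $j$ and in no other coordinate.

**Lemma 5.** Given $K$ and $\varepsilon\in(0,1)$, one can choose $\ell$ and $J$, independently of $\Lambda$, so that $\Pr(v\in\mathcal H_k)\le\varepsilon/K$ and the following holds.

Fix $o\in\Lambda^J$ and disjoint finite sets $B_1,\dots,B_J$. For each $n\in B_j$, fix $k(n)\in[K]$ and a point $v(n)$ on the $j$-th axis through $o$. Then, with probability at least $1-\varepsilon$, there is a $j$ such that $v(n)\in\mathcal H_{k(n)}$ for at least $(1-\varepsilon)|B_j|$ of the $n\in B_j$.

*Proof.* Let $Z$ be standard normal. Choose $\ell$ so that $\tau:=\Pr(Z>\ell)\le\varepsilon^2/(3K)$. Then choose $J$ so that
$$\bigl(1-\Pr(Z\ge5\ell)^K\bigr)^J\le\varepsilon/3.$$

Distinct points on the same axis have covariance $1/2$, and points on different axes have covariance $1/4$. On the union of the axes, the fields can therefore be realised as
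$$G^k_v=\tfrac12W^k+\tfrac12Y^k_j+\tfrac1{\sqrt2}Z^k_v\qquad(v\text{ on the }j\text{-th axis}),$$
where all the $W^k,Y^k_j,Z^k_v$ are independent standard normal variables.

With probability at least $1-2\varepsilon/3$, all $W^k\ge-\ell$ and some $j$ satisfies $Y_j^k\ge5\ell$ for every $k$. Take the least such $j$, and condition on the variables $W$ and $Y$. By Markov's inequality, the probability that more than $\varepsilon|B_j|$ of the $n\in B_j$ have $Z^{k(n)}_{v(n)}<-\ell$ is at most $\tau/\varepsilon\le\varepsilon/3$. Every other $n\in B_j$ satisfies
$$G^{k(n)}_{v(n)}\ge\bigl(-\tfrac12+\tfrac52-\tfrac1{\sqrt2}\bigr)\ell>\ell.\qquad∎$$

Now fix a $\mathbb Q$-linear map $\psi:\mathbb R\to\mathbb C$ and put $b_n=\psi(a_n)$. Unless another choice is specified, $\psi$ is the inclusion. Call $B\subset\mathbb N$ *$N_0$-separated* if $b_n\ne0$ for all $n\in B$ and
$$\operatorname{span}\{b_n:n\in B\}\cap\operatorname{span}\{b_1,\dots,b_{N_0}\}=\{0\}.$$

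**Proposition 6.** Suppose there is a $K$ with the following property. For every $N_0$ there is an $N>N_0$ such that some $K$ subsets of $[N]$, each $N_0$-separated, together contain at least $\delta N$ integers. Then $\delta(a)\ge\delta$.

*Proof.* Given $\varepsilon$ and $N_0$, take $\ell,J$ from Lemma 5. Choose successively $N_0<N_1<\dots<N_J$ and $N_{j-1}$-separated sets $B_j^1,\dots,B_j^K\subset[N_j]$ whose union $B_j$ has at least $\delta N_j$ elements. Separation forces $B_j\cap[N_{j-1}]=\emptyset$, so the $B_j$ are disjoint.

Fix $k$, and put $V_j^k=\operatorname{span}\{b_n:n\in B_j^k\}$. Each $V_j^k$ meets the sum of its predecessors trivially, so $V_1^k+\dots+V_J^k$ is a direct sum. Choose $\mathbb Q$-linear maps $\lambda_j^k:\mathbb C\to\mathbb C$ equal to the identity on $V_j^k$ and to zero on $V_i^k$ for $i\ne j$.

For a suitable countable subgroup $\Lambda\subset\mathbb C$, we obtain homomorphisms
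$$\lambda^k=(\lambda^k_1\psi,\dots,\lambda^k_J\psi):\Gamma\to\Lambda^J.$$
If $n\in B_j^k$, then $\lambda^k(a_n)$ lies on the $j$-th axis through $0$.

Let $\mathcal E=\bigcup_k(\lambda^k)^{-1}(\mathcal H_k)$. The $\mathcal H_k$ are independent and have translation-invariant laws, so the law of $\mathcal E$ is translation-invariant. Also $\Pr(0\in\mathcal E)\le\varepsilon$. By Lemma 5, with probability at least $1-\varepsilon$ there is a $j$ such that $a_n\in\mathcal E$ for at least $(1-\varepsilon)\delta N_j$ indices $n\le N_j$. Apply Lemma 4. ∎

**Corollary 7.** Suppose that for every $\varepsilon\in(0,1)$ there is a $c>0$ such that, for all large $N$,
$$B\subset[N],\quad |B|\ge\varepsilon N\quad\Longrightarrow\quad\dim\operatorname{span}\{a_n:n\in B\}\ge cN.$$
Then $a$ is strong sweeping out.

*Proof.* Fix $N_0$ and take $N$ large. While at least $\varepsilon N$ indices remain, we can remove at least $cN-N_0\ge cN/2$ of them whose terms are linearly independent modulo $\operatorname{span}\{a_1,\dots,a_{N_0}\}$. Each removed set is $N_0$-separated, and there are at most $2/c$ steps. Proposition 6 gives $\delta(a)\ge1-\varepsilon$. ∎

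The last criterion is a version of Karagulyan's theorem [Ka]. We include a short proof of the form we need.

**Proposition 8.** Let $\psi:\mathbb R\to\mathbb Q$ be $\mathbb Q$-linear. Suppose that $\psi(a_n)\equiv x_n\pmod1$ for all large $n$, where $x_n\in\mathbb Q\setminus\{0\}$ and $x_n\to0$. Then $a$ is strong sweeping out.

*Proof.* Given $\varepsilon$ and $N_0$, use Lemma 5 with $K=1$ and $\Lambda=\mathbb Z$. Put $q_0=1$. Inductively, choose $N_j>N_{j-1}/\varepsilon$ so large that
$$0<q_{j-1}|x_n|<\frac{\varepsilon}{2J}\qquad\text{for }n\in B_j:=\mathbb N\cap(\varepsilon N_j,N_j].$$
Then choose a positive multiple $q_j$ of $q_{j-1}$ with $q_jx_n\in\mathbb Z$ for all $n\in B_j$.

Define a $1$-periodic map $\lambda:\mathbb R\to\mathbb Z^J$ by the digits
$$\lambda_j(u)=\bigl\lfloor(q_j/q_{j-1})\{q_{j-1}u\}\bigr\rfloor.$$
Let $u$ be uniform in $[0,1)$ and independent of $\mathcal H_1$. The set $\mathcal E=\{g\in\Gamma:\lambda(u+\psi(g))\in\mathcal H_1\}$ has translation-invariant law, and $\Pr(0\in\mathcal E)\le\varepsilon$.

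With probability at least $1-\varepsilon$, each $q_{j-1}u$, $j\le J$, has distance at least $\varepsilon/(2J)$ from $\mathbb Z$. Fix such a $u$, and let $n\in B_j$. Adding $x_n$ to $u$ has the following effects.

- It preserves $\lfloor q_{j-1}u\rfloor$, which determines the digits before the $j$-th.
- It preserves $\{q_ju\}$, which determines the digits after the $j$-th.
- It changes the $j$-th digit by the nonzero integer $q_jx_n$.

So $\lambda(u+x_n)$ lies on the $j$-th axis through $\lambda(u)$. By Lemma 5, the hypothesis of Lemma 4 holds with $\delta=1$ and with $2\varepsilon$ in place of $\varepsilon$. ∎

## 3. Pure powers: proof of Theorem 1

Call a real number $\beta$ *expansive* if there is a $c>0$ such that
$$\dim\operatorname{span}\Bigl\{\prod_{p\in P'}p^\beta:P'\subset P\Bigr\}\ge2^{c|P|} \tag{2}$$
for every finite set $P$ of primes with $|P|$ sufficiently large. By (B), every non-integer rational is expansive.

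**Theorem 9.** Let $\alpha_1,\dots,\alpha_k\in\mathbb R$. Call $I\subset[k]$ *admissible* if the additive group generated by $\{\alpha_i:i\in I\}$ contains no expansive number. There is a probability measure $\nu$ on the admissible sets such that
$$\delta(\alpha_i)\ge\nu\{I:i\notin I\}\qquad(1\le i\le k).$$

*Deduction of Theorem 1.* In (a), it suffices to treat finitely many exponents. Every admissible set has at most one element, so
$$\sum_i(1-\delta(\alpha_i))\le\int|I|\,d\nu\le1.$$
In (b), the set $[k]$ is not admissible, so $\sum_i\delta(\alpha_i)\ge\int(k-|I|)\,d\nu\ge1$. ∎

### 3.1. Covering the primes by independent sets

Let $2\le y\le N$, and let $S$ be a set of primes in $(y,N]$. A positive integer is *$y$-smooth* if it has no prime factor greater than $y$. For real $\alpha$, define
$$U_\alpha=\operatorname{span}_{\mathbb Q}\{m^\alpha:m\le N,\ m\text{ is }y\text{-smooth}\},$$
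$$\mathcal R_\alpha=\Bigl\{(u_p)\in U_\alpha^S:\sum_{p\in S}u_pp^\alpha\in U_\alpha\Bigr\},\qquad \mathcal L_\alpha=\operatorname{span}_{\mathbb R}\mathcal R_\alpha\subset\mathbb R^S.$$

Let $(e_p)$ be the standard basis of $\mathbb R^S$. For $P\subset S$, let $r_\alpha(P)$ be the real dimension of the span of the images of $e_p$, $p\in P$, in $\mathbb R^S/\mathcal L_\alpha$. This is the rank function of a matroid on $S$.

Call $P$ *$\alpha$-independent* if $r_\alpha(P)=|P|$. Equivalently, no nonzero vector of $\mathcal L_\alpha$ is supported on $P$. In particular, for such $P$,
$$u_p\in U_\alpha,\quad\sum_{p\in P}u_pp^\alpha\in U_\alpha\quad\Longrightarrow\quad u_p=0\text{ for all }p\in P. \tag{3}$$

**Proposition 10.** Suppose that $\beta=\sum_{i\le k}z_i\alpha_i$ is expansive, where $z_i\in\mathbb Z$. There are constants $K,C$, independent of $y,N,S$, with the following property. One can choose $K$ $\alpha_i$-independent sets for each $i$ so that these $kK$ sets cover all but at most $Cy\log N$ elements of $S$.

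*Proof.* We shall prove that
$$K\sum_i r_{\alpha_i}(P)\ge|P|\qquad\text{whenever }P\subset S,\ |P|\ge Cy\log N. \tag{4}$$
This suffices, by the matroid union theorem of Nash-Williams and Edmonds [Sch, Chapter 42]. That theorem says that, for finitely many matroids on $S$ with rank functions $r_j$, the largest size of a union of one independent set from each matroid is
$$\min_{P\subset S}\Bigl(|S\setminus P|+\sum_jr_j(P)\Bigr).$$
Take $K$ copies of each of our $k$ matroids. By (4), the minimum is at least $|S|-Cy\log N$.

To prove (4), fix $P$ and put $t=|P|$. For each $i$, choose a maximal $\alpha_i$-independent subset $P_i\subset P$. Put
$$d=\sum_i|P_i|=\sum_ir_{\alpha_i}(P).$$
Consider the tuples of real numbers
$$\xi=(q^{\alpha_i})_{i\le k,\ q\le y\text{ prime}},\qquad \eta=(p^{\alpha_i})_{i\le k,\ p\in P_i}.$$
The tuple $\xi$ has at most $ky$ entries, and $\eta$ has $d$ entries.

Let $\mathcal W_s$ be the space of values $H(\xi,\eta)$, where $H$ is a polynomial over $\mathbb Q$ of degree at most $sN^2$ in the first group of variables and at most $s$ in the second. Then $\mathcal W_s\mathcal W_{s'}\subset\mathcal W_{s+s'}$, and counting monomials gives
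$$\dim\mathcal W_s\le(sN^2+1)^{ky}\binom{s+d}{d}. \tag{5}$$

**Step 1: each $p^{\alpha_i}$, $p\in P$, is a quotient of two nonzero elements of $\mathcal W_1$.**

This is clear for $p\in P_i$, so suppose that $p\in P\setminus P_i$. Extend $P_i$ to a maximal $\alpha_i$-independent subset $S_i$ of $S$. Then $p\notin S_i$, and $|S\setminus S_i|=\rho$, where $\rho=\dim_{\mathbb R}\mathcal L_{\alpha_i}\le N$.

Choose a basis of $\mathcal L_{\alpha_i}$ from $\mathcal R_{\alpha_i}$, and use it as the rows of a matrix $\mathbf A$. Let $\mathbf A_0$ be the square submatrix formed by the columns in $S\setminus S_i$. Its determinant $\Delta$ is nonzero, because otherwise a nonzero vector of $\mathcal L_{\alpha_i}$ would be supported on $S_i$.

With $\mathbf x=(q^{\alpha_i})_{q\in S}$, we have $\mathbf A\mathbf x=\mathbf u$ for some $\mathbf u\in U_{\alpha_i}^{\rho}$. Multiply by the adjugate of $\mathbf A_0$ and take the row indexed by $p$. This gives
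$$\Delta\,p^{\alpha_i}=w+\sum_{q\in S_i}w_q\,q^{\alpha_i},\qquad \Delta e_p-\sum_{q\in S_i}w_qe_q\in\mathcal L_{\alpha_i}. \tag{6}$$

Each of $\Delta,w,w_q$ is a signed sum of products of $\rho$ elements of $U_{\alpha_i}$. Every element of $U_{\alpha_i}$ is a rational polynomial in $\xi$ of degree at most $\log_2N$. Hence $\Delta,w,w_q$ are rational polynomials in $\xi$ of degree at most $N^2$.

By maximality of $P_i$, the vector $e_p$ is congruent modulo $\mathcal L_{\alpha_i}$ to a real combination of the $e_q$ with $q\in P_i$. Since $S_i$ is independent, the second relation in (6) forces $w_q=0$ for $q\notin P_i$. The first relation now shows that $\Delta$ and $\Delta p^{\alpha_i}$ both lie in $\mathcal W_1$.

**Step 2: the dimension count.**

Put $M=\sum|z_i|$. By Step 1, for every $p\in P$ we can write $p^\beta=g_p/h_p$ with $g_p,h_p\in\mathcal W_M\setminus\{0\}$. For each $P'\subset P$,
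$$\Bigl(\prod_{p\in P}h_p\Bigr)\prod_{p\in P'}p^\beta=\prod_{p\in P'}g_p\prod_{p\in P\setminus P'}h_p\in\mathcal W_{Mt}.$$
Multiplication by a nonzero real number preserves dimension over $\mathbb Q$. Since $t\le N$, equations (2) and (5) give, for large $t$,
$$2^{ct}\le(MN^3+1)^{ky}\binom{Mt+d}{d}.$$

Choose $C$ so large that $t\ge Cy\log N$ implies both that (2) applies and that the first factor is at most $2^{ct/2}$. Choose an integer $K$ with $(Ke^{M+1})^{1/K}<2^{c/2}$. If $d\le t/K$, the binomial theorem gives
$$\binom{Mt+d}{d}\le K^d(1+1/K)^{Mt+d}\le(Ke^{M+1})^{t/K}<2^{ct/2},$$
which is a contradiction. This proves (4). ∎

### 3.2. From primes to integers

**Lemma 11.** For each $\varepsilon\in(0,1)$ there is an integer $h$ with the following property. Put $y_j=N^{j/h}$. For large $N$, all but at most $\varepsilon N$ integers $n\le N$ can be written as $n=mp$ where, for some $1\le j\le h-2$, the number $p$ is a prime in $(y_{j+1},y_{j+2}]$ and $m$ is $y_j$-smooth.

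*Proof.* Put $\kappa=\varepsilon/3$. The sum of $\log n$ over the $N^\kappa$-smooth integers $n\le N$ is at most
$$N\sum_{p\le N^\kappa}\frac{\log p}{p-1}=(\kappa+o(1))N\log N.$$
So there are at most $(\kappa+o(1))N$ such integers.

Take $h>2/\kappa$. Any other $n\le N$ has its largest prime factor $p>N^\kappa$ in some interval $(y_{j+1},y_{j+2}]$ with $1\le j\le h-2$. If $n/p$ is not $y_j$-smooth, then $pq\mid n$ for a prime $q$ with $pN^{-2/h}<q\le p$. By Mertens' theorem, the proportion of such $n$ is at most
$$\sum_{N^\kappa<p\le N}\frac1p\sum_{pN^{-2/h}<q\le p}\frac1q\le\log\frac1\kappa\cdot\log\frac{\kappa}{\kappa-2/h}+o(1).$$
For large $h$, the main term is less than $\varepsilon/3$. ∎

*Proof of Theorem 9.* Fix $\varepsilon$, take $h$ from Lemma 11, and let $N$ be large. For each $1\le j\le h-2$ and each inadmissible $I\subset[k]$, apply Proposition 10 to the exponents $(\alpha_i)_{i\in I}$, with $y=y_j$ and with $S$ the set of primes in $(y_{j+1},y_{j+2}]$. There are finitely many $I$, so we may use the same $K,C$ throughout.

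To each resulting $\alpha_i$-independent set $P$, associate
$$B(P)=\{mp\le N:p\in P,\ m\text{ is }y_j\text{-smooth}\}.$$
Every element of $\operatorname{span}\{n^{\alpha_i}:n\in B(P)\}$ has the form $\sum_{p\in P}u_pp^{\alpha_i}$ with $u_p\in U_{\alpha_i}$. By (3), this span meets $U_{\alpha_i}$ trivially. Therefore $B(P)$ is $N_0$-separated for the sequence $(n^{\alpha_i})$ whenever $N_0\le y_1$.

Let $D_i$ be the union of the sets $B(P)$ obtained for the exponent $\alpha_i$. It is a union of at most $h2^kK$ such sets, and this bound is independent of $N$.

Call a prime *exceptional* if one of these applications of Proposition 10 leaves it uncovered. The number of $n\le N$ divisible by an exceptional prime is at most
$$\sum_j2^kCy_j\log N\cdot\frac{N}{y_{j+1}}=O(N^{1-1/h}\log N)=o(N).$$

Put $I(n)=\{i:n\notin D_i\}$. Suppose that $n=mp$ is as in Lemma 11 and that $p$ is not exceptional. Then every inadmissible $I$ contains an $i$ with $n\in D_i$. Hence $I(n)$ is admissible.

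Consider the distribution of $I(n)$ for $n$ uniform in $[N]$. Along a subsequence of $N$, it converges to a probability measure $\nu_\varepsilon$. This measure gives mass at least $1-\varepsilon$ to the admissible sets. Along the same subsequence,
$$|D_i|/N\to\nu_\varepsilon\{I:i\notin I\}.$$
Proposition 6, applied with every $\delta$ smaller than this limit, gives $\delta(\alpha_i)\ge\nu_\varepsilon\{I:i\notin I\}$. Any limit point of $\nu_\varepsilon$ as $\varepsilon\to0$ is the required measure. ∎

**Remark.** The case $k=1$ shows that every expansive $\alpha$ has $\delta(\alpha)=1$. To settle a particular irrational $\alpha$, it therefore suffices to prove $\operatorname{trdeg}\mathbb Q(p^\alpha:p\in P)\ge c|P|$ for some $c>0$ and all large finite sets $P$ of primes.

## 4. Sums of powers: proof of Theorem 2

We shall recover the rational power of $n$ from finitely many values $f(qn)$. The next lemma finds these values inside any dense set of indices. It uses the Turán–Kubilius variance argument, as in the method of Daboussi and Kátai.

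**Lemma 12.** Given $\varepsilon\in(0,1)$ and $s\in\mathbb N$, there is a $c>0$ with the following property. For large $N$ and every $B\subset[N]$ with $|B|\ge\varepsilon N$, there are distinct primes $q_1,\dots,q_s$ such that at least $cN$ integers $n$ satisfy $q_1n,\dots,q_sn\in B$.

*Proof.* Put $r=\lceil4s/\varepsilon\rceil$. Divide the primes in each dyadic interval into groups of size $r$, discarding fewer than $r$ primes from each interval. The discarded primes have a convergent sum of reciprocals. So some finite union $\mathcal P$ of groups satisfies
$$\sigma:=\sum_{p\in\mathcal P}\frac1p\ge\frac4{\varepsilon^2}.$$

Let $\omega(n)$ count the primes in $\mathcal P$ that divide $n$. For large $N$,
$$\sum_{n\le N}(\omega(n)-\sigma)^2=N\sum_{p\in\mathcal P}\frac1p\Bigl(1-\frac1p\Bigr)+O_{\mathcal P}(1)\le\sigma N.$$
Put $B_p=\{n:pn\in B\}$. By the Cauchy–Schwarz inequality,
$$\sum_{p\in\mathcal P}|B_p|=\sum_{n\in B}\omega(n)\ge\varepsilon\sigma N-\sqrt\sigma\,N\ge\tfrac12\varepsilon\sigma N.$$
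Consequently some group $\mathcal G$, contained in an interval $[A,2A]$ with $A\le\max\mathcal P$, satisfies
$$\sum_{p\in\mathcal G}|B_p|\ge\frac{\varepsilon N}2\sum_{p\in\mathcal G}\frac1p\ge\frac{sN}A.$$

These sets $B_p$ lie in $[1,N/A]$. The integers belonging to fewer than $s$ of them contribute at most $(s-1)N/A$ to the sum. Hence at least $N/(rA)$ integers belong to $s$ or more of them. Some $s$ of the sets therefore have at least $N/\bigl(rA\binom rs\bigr)$ common elements. ∎

*Proof of Theorem 2.* Suppose that $\alpha_1\in\mathbb Q\setminus\mathbb Z$. Let $\mathcal F$ be the real span of the functions $q^{\alpha_i}(\log q)^j$ with $0\le j\le\deg P_i$, and put $s=\dim\mathcal F$.

A nonzero element of $\mathcal F$ has at most $s-1$ positive zeros. After the substitution $q=e^x$, this is the classical consequence of Rolle's theorem for exponential polynomials. So evaluations at any $s$ distinct positive points $q_1,\dots,q_s$ form a basis of the dual of $\mathcal F$.

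For fixed $t$, the function $q\mapsto f(qt)$ lies in $\mathcal F$. Its coefficient of $q^{\alpha_1}(\log q)^{\deg P_1}$ equals $t^{\alpha_1}$ times the leading coefficient of $P_1$. Hence there are real numbers $\gamma_1,\dots,\gamma_s$, independent of $t$, such that
$$t^{\alpha_1}=\sum_{j=1}^s\gamma_jf(q_jt)\qquad(t>0). \tag{7}$$

Let $B\subset[N]$ have at least $\varepsilon N$ elements, and put $V=\operatorname{span}\{f(n):n\in B\}$. Lemma 12 provides primes $q_j$ and a set $B'\subset[N]$ of size at least $cN$ with $q_jB'\subset B$ for every $j$. By (7),
$$\operatorname{span}\{n^{\alpha_1}:n\in B'\}\subset\gamma_1V+\dots+\gamma_sV.$$

Write each $n\in B'$ as $u^2v$ with $v$ squarefree, and put $u_0=\lceil2/c\rceil$. At most $N/u_0\le cN/2$ of these integers have $u>u_0$. Some single value of $u$ therefore occurs at least $cN/(2u_0)$ times. By (B), the corresponding numbers $n^{\alpha_1}$ are linearly independent. Thus $\dim V\ge cN/(2u_0s)$, and Corollary 7 applies. ∎

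**Remark.** Corollary 7 also extends Mondal's second theorem. That theorem concerns the increasing enumeration of $\{n_1^{\alpha_1}\cdots n_l^{\alpha_l}:n_i\in\mathbb N\}$, for non-integer rational exponents with pairwise coprime denominators. It suffices that the exponents be positive reals and that the smallest, $\alpha_1$, be a non-integer rational.

Indeed, deleting repeated exponents does not change the set. Write each element as $w(u^2v)^{\alpha_1}$, with $w=n_2^{\alpha_2}\cdots n_l^{\alpha_l}$ and $v$ squarefree. For fixed $(w,u)$, these numbers are linearly independent. The $N$-th element is at most $N^{\alpha_1}$, so at most $Nw^{-1/\alpha_1}u^{-2}$ of them occur among the first $N$ elements. Since $\sum_{w,u}w^{-1/\alpha_1}u^{-2}<\infty$, a bounded number of pairs $(w,u)$ account for all but $\varepsilon N/2$ of the first $N$ elements. This verifies the hypothesis of Corollary 7.

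## 5. Algebraic functions: proof of Theorem 3

We need the following form of Hilbert's irreducibility theorem.

**Lemma 13.** Let $L$ be a finitely generated extension of $\mathbb Q$, and let $\Phi\in L[X,Y]$ be absolutely irreducible of degree $D\ge1$ in $Y$. For all but $O(\sqrt x)$ positive integers $m\le x$, the polynomial $\Phi(m,Y)$ is irreducible of degree $D$ over $L$.

*Proof.* Over $\mathbb Q$, the complement of a Hilbert set contains $O(\sqrt x)$ positive integers up to $x$ [Se, §9.7]. Every Hilbert set of a number field contains a Hilbert set of $\mathbb Q$ [FJ, §12.2]. This proves the lemma when $L$ is a number field.

In general, let $\phi_D(X)$ be the leading coefficient of $\Phi$ in $Y$. Replacing $\Phi$ by $\phi_D^{D-1}\Phi(X,Y/\phi_D)$, we may assume that $\Phi$ is monic in $Y$. Choose a finitely generated, integrally closed $\mathbb Q$-algebra $\mathcal O$ with fraction field $L$ that contains the coefficients of $\Phi$.

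By the Bertini–Noether theorem [FJ, §9.4], there is a maximal ideal $\mathfrak m$ modulo which $\Phi$ remains absolutely irreducible. The residue field $\mathcal O/\mathfrak m$ is a number field. Any factorisation of $\Phi(m,Y)$ into monic polynomials over $L$ has coefficients in $\mathcal O$, and so reduces to a factorisation over $\mathcal O/\mathfrak m$. The number field case now applies. ∎

*Proof of Theorem 3.* Write $\Phi=\sum_{j=0}^D\phi_j(X)Y^j$ with $\phi_D\ne0$. Necessarily $D\ge1$. If $D=1$, then $f$ is eventually a real rational function, and it has a pole in $\mathbb C$. There are therefore three cases.

**Case 1: $D\ge2$.**

Choose a finitely generated field $F\subset\mathbb C$ that contains the coefficients of $\Phi$ and over which all the values $f(m)$, $m\in\mathbb N$, are algebraic. This requires adjoining only finitely many initial values of $f$.

Let $\overline F$ be the algebraic closure of $F$ in $\mathbb C$. For a finite extension $L/F$ inside $\overline F$, define the normalised trace
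$$\tau_L:\overline F\to L,\qquad \tau_L(z)=\frac{\operatorname{Tr}_{L'/L}(z)}{[L':L]},$$
where $L'$ is any finite extension of $L$ containing $z$. This map is well defined and $L$-linear, and it is the identity on $L$. Extend $\mathrm{id}-\tau_F$ to a $\mathbb Q$-linear map $\psi$ on $\mathbb C$, and put $b_n=\psi(f(m_n))$.

Given $N_0$, let $L=F(f(m_1),\dots,f(m_{N_0}))$. Then $b_1,\dots,b_{N_0}\in L$. Let $B$ be the set of $n$ for which $\Phi(m_n,Y)$ is irreducible of degree $D$ over $L$ and vanishes at $f(m_n)$. For $n\in B$ this polynomial is also irreducible over $F$, so
$$\tau_L(f(m_n))=\tau_F(f(m_n))=-\frac{\phi_{D-1}(m_n)}{D\,\phi_D(m_n)}.$$

Thus $b_n\in\ker\tau_L$. Also $b_n\ne0$, because $f(m_n)\notin L$. Since $L\cap\ker\tau_L=\{0\}$, the set $B$ is $N_0$-separated.

By Lemma 13, $|[N]\setminus B|=O(\sqrt{m_N})$, which is $o(N)$ along a subsequence. Proposition 6 therefore applies with $K=1$ and every $\delta<1$.

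**Case 2: $f$ is eventually rational, with a transcendental pole $\theta$.**

Write $f=A/Q$, where $A,Q\in\mathbb R[X]$ are coprime and $Q$ is monic of degree $d$. Let $F$ be generated over $\mathbb Q$ by $\theta$ and the coefficients of $A$ and $Q$. Extend $\theta$ to a transcendence basis $\theta,u_1,\dots,u_r$ of $F$. Then $F$ is a function field in one variable over $F_0=\mathbb Q(u_1,\dots,u_r)$.

For each $m\in\mathbb N$, choose a discrete valuation $v_m$ of $F$, trivial on $F_0$, with $v_m(\theta-m)>0$. These valuations are pairwise inequivalent. Each nonzero element of $F$ has only finitely many zeros and poles. So for large $m$, the coefficients of $A$ and $Q$ are $v_m$-integral and $A(\theta)$ is a $v_m$-unit.

In the residue field of $v_m$ we then have $A(m)=A(\theta)\ne0$ and $Q(m)=Q(\theta)=0$. Hence $v_m(f(m))<0$. On the other hand, the residue field has characteristic zero, so the reduction of $Q$ has at most $d$ integer roots. Thus $v_m(f(m'))<0$ for at most $d$ large integers $m'$.

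Join distinct large integers $m,m'$ by an edge if $v_m(f(m'))<0$ or $v_{m'}(f(m))<0$. Any $t$ vertices span at most $(d-1)t$ edges. By Turán's theorem, they include at least $t/(2d-1)$ pairwise non-adjacent vertices. The corresponding values of $f$ are linearly independent, since $f(m)$ is the only one of them with a pole at $v_m$. Corollary 7 applies.

**Case 3: $f$ is eventually rational, and all its poles are algebraic.**

The denominator of $f$ divides some nonzero $Q\in\mathbb Z[X]$. So we can write
$$f=G+\frac AQ,\qquad G,A\in\mathbb R[X],\quad A\ne0,\quad\deg A<\deg Q.$$
Choose a $\mathbb Q$-linear map $\psi:\mathbb R\to\mathbb Q$ that is nonzero on some coefficient of $A$. After multiplying $\psi$ by a positive integer, we may assume that it sends every coefficient of $G$ to an integer.

Let $A^\psi\in\mathbb Q[X]$ be the nonzero polynomial obtained by applying $\psi$ to the coefficients of $A$. For large integers $m$,
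$$\psi(f(m))\equiv\frac{A^\psi(m)}{Q(m)}\pmod1.$$
The right side is rational, is eventually nonzero, and tends to zero. Proposition 8 completes the proof. ∎

## References

[BBB] V. Bergelson, M. Boshernitzan, J. Bourgain, *Some results on non-linear recurrence*, J. Anal. Math. 62 (1994), 29–46.

[Be] A. S. Besicovitch, *On the linear independence of fractional powers of integers*, J. London Math. Soc. 15 (1940), 3–6.

[BKW] M. Bays, J. Kirby, A. J. Wilkie, *A Schanuel property for exponentially transcendental powers*, Bull. London Math. Soc. 42 (2010), 917–922.

[Bo] J. Bourgain, *Almost sure convergence and bounded entropy*, Israel J. Math. 63 (1988), 79–97.

[BW] M. Boshernitzan, M. Wierdl, *Almost everywhere convergence and polynomials*, arXiv:0911.1832.

[dJR] A. del Junco, J. Rosenblatt, *Counterexamples in ergodic theory and number theory*, Math. Ann. 245 (1979), 185–197.

[FJ] M. Fried, M. Jarden, *Field Arithmetic*, 3rd ed., Springer, 2008.

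[H] J. Harrison, *Additive relations in irrational powers*, arXiv:2512.04081.

[JS] G. Jones, T. Servi, *On the decidability of the real field with a generic power function*, J. Symbolic Logic 76 (2011).

[JW] R. L. Jones, M. Wierdl, *Convergence and divergence of ergodic averages*, Ergodic Theory Dynam. Systems 14 (1994), 515–535.

[Ka] G. A. Karagulyan, *On the sweeping out property for convolution operators of discrete measures*, Proc. Amer. Math. Soc. 139 (2011), 2543–2552.

[KW] Y. Katznelson, B. Weiss, *Commuting measure-preserving transformations*, Israel J. Math. 12 (1972), 161–173.

[M] S. Mondal, *Grid method for divergence of averages*, Ergodic Theory Dynam. Systems, published online 2023; arXiv:2207.09032.

[Sch] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.

[Se] J.-P. Serre, *Lectures on the Mordell–Weil Theorem*, Vieweg, 1989.
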